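# A short proof of the entropy production inequality for the Landau–Fermi–Dirac equation with hard potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso, Bagland, Desvillettes and Lods proved that, for hard potentials, the Landau–Fermi–Dirac entropy production $D$ controls the relative entropy $H$ linearly. We derive their theorem, with its explicit constant, from Hölder's inequality and the classical logarithmic Sobolev inequality. The proof also gives more. For $0\le\gamma\le1$ and every normalized density $g$ with $\varepsilon\|g\|_\infty<1$,
$$D(g)\ge(1-\varepsilon\|g\|_\infty)^4\,H(g).$$
For the classical Landau equation this reads $D\ge H$.

## 1. Introduction

### Setting

Fix $\gamma\ge0$ and $\varepsilon\ge0$. Let $0\le g\in W^{1,1}_{\rm loc}(\mathbb R^3)$ satisfy $g\log g\in L^1$ and
$$\int g=1,\qquad\int v\,g=0,\qquad\int|v|^2g=3,\qquad\kappa:=\operatorname*{ess\,inf}\,(1-\varepsilon g)>0.\tag{1}$$
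Let
$$M(v)=\frac{ae^{-b|v|^2}}{1+\varepsilon ae^{-b|v|^2}},\qquad a,b>0,$$
be the Fermi–Dirac statistics with the same mass and energy (see [9] for its existence). Put
$$\varphi(x)=\frac{x}{1-\varepsilon x},\qquad u(x)=\int_0^x\log\varphi(t)\,dt,\qquad\xi=\frac{\nabla g}{g(1-\varepsilon g)},$$
with $\xi=0$ where $g=0$. The relative entropy and the entropy production are
$$H=\int\big(u(g)-u(M)\big)\,dv,$$
$$D=\frac12\iint g(1-\varepsilon g)(v)\;g(1-\varepsilon g)(w)\;|v-w|^\gamma\,|q(v,w)|^2\,dv\,dw,$$
where
$$q(v,w)=(v-w)\times\big(\xi(v)-\xi(w)\big).$$
These are the quantities $\mathcal H_\varepsilon(g|\mathcal M_\varepsilon)$ and $\mathscr D_\varepsilon(g)$ of [1], where the latter is defined for smooth positive $g$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$.

**Theorem A** ([1, Theorem 1.4]). *Assume (1), and let $0<\kappa_0\le\kappa$. Then $D\ge2\lambda\Lambda H$, where*
$$\Lambda=b-\frac{12\varepsilon^2}{\kappa_0^4}\max\big(\|g\|_\infty^2,\|M\|_\infty^2\big),\qquad\frac1\lambda=510\,\frac{\mathbf e^3}{\kappa_0^2}\max(1,\mathbf B)\max(1,\mathbf m)\,\mathscr I,$$
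$$\frac1{\mathbf e}=\min_i\frac13\int v_i^2g,\qquad\frac1{\mathbf B}=\min_{i\ne j}\inf_{\sigma\in\mathbb S^1}\int\frac{(\sigma_1v_i-\sigma_2v_j)^2}{\langle v\rangle^2}\,g,$$
$$\mathbf m=\int\langle v\rangle^{2+\gamma}g,\qquad\mathscr I=\sup_v\,\langle v\rangle^\gamma\int g(w)|v-w|^{-\gamma}\langle w\rangle^2\,dw.$$

Here $\lambda=0$ if $\mathbf m$ or $\mathscr I$ is infinite, and $\Lambda=b=\frac12$ if $\varepsilon=0$. The statement in [1] also places $g$ in a class $\mathcal Y_\varepsilon(f_{\rm in})$, of which we use only the properties listed above.

### Previous results

For $\varepsilon=0$, Desvillettes and Villani [7] bounded $D$ below by a multiple of the relative Fisher information when $\gamma=0$. For $\gamma>0$ they obtained a weaker, nonlinear bound. Linear bounds for $\gamma>0$ are due to Desvillettes [5] when $\varepsilon=0$, and to [1] in general.

The proof in [1] integrates the components of $q$ against $g(w)$ and $w_ig(w)$, solves for $\xi$, and estimates the resulting error terms in three lemmas. It then passes from Fisher information to entropy using a nonlinear logarithmic Sobolev inequality [4], a perturbation lemma, and a Fermi–Dirac Csiszár–Kullback inequality [10]. This last step produces the negative term in $\Lambda$.

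The simplest earlier argument we know is that of Desvillettes [6]. It shortens the first half of this scheme and keeps the second. It treats $\gamma\in[0,1]$, involves weighted $L^2$ norms of $g$, and requires $D$ to be small, so it does not give Theorem A in full.

Borsoni [2] showed that the Fermi–Dirac relative entropy of $g$ is at most the classical relative entropy of $\varphi(g)$. This transfers classical inequalities to the quantum case, but needs the classical inequality as input.

### What is new

Let $T=\int v\otimes v\,g$, with eigenvalues $T_1\ge T_2\ge T_3>0$. They sum to $3$. Set
$$\alpha=3-T_1=T_2+T_3,\qquad\bar\alpha=\min(1,\alpha).$$
Let $p=-\varepsilon^{-1}\log(1-\varepsilon g)$, with $p=g$ if $\varepsilon=0$. As in [1], define the relative Fisher information by
$$F=\int|\xi+kv|^2g,\qquad k=\int p.$$

**Theorem B.** *Under (1), for every $\gamma\ge0$,*
$$D\ge\kappa^2\alpha^{1+\gamma/2}F\qquad\text{and}\qquad D\ge\kappa^4\,\bar\alpha^{(\gamma-1)/2}H.\tag{2}$$
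*In particular, $D\ge\kappa^4H$ for $0\le\gamma\le1$.*

There is no smallness condition on $D$ or $\varepsilon$, no higher moment, and no singular integral. For $\gamma\in[0,1]$, any normalized solution satisfying $\frac{d}{dt}H=-D$ and $1-\varepsilon g\ge\kappa_0$ therefore converges in entropy at the exponential rate $\kappa_0^4$.

The new idea is to interpolate in the exponent of $|v-w|$. At exponent $0$, the entropy production is bounded below by a multiple of $F$, as in [7]. At exponent $-2$, it is bounded above by the same quantity $F$, because $q$ does not change when $kv$ is added to $\xi$. Hölder's inequality then gives a linear lower bound at every positive exponent. Interpolation between exponents is familiar for soft potentials ([12], [1, §3.2]), where it loses a power of $H$. Here no power is lost.

This replaces the reconstruction of $\xi$ and all the error estimates in [1, 6]. The results of [4] and [10] are not needed either. The only non-elementary inequality we use is the classical logarithmic Sobolev inequality, in the following form.

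**Stam–Gross inequality** ([11, 8]; see also [3]). *Let $f\ge0$ satisfy $\sqrt f\in H^1(\mathbb R^3)$, $\int f=\rho>0$ and $\int|v|^2f=3\rho\theta<\infty$. Let $G=\rho(2\pi\theta)^{-3/2}e^{-|v|^2/(2\theta)}$. Then*
$$\int f\log\frac fG\le\frac{3\rho}2\log\Big(\frac\theta{3\rho}\int\frac{|\nabla f|^2}f\Big).\tag{3}$$

This is Gross's inequality optimized over the variance of the reference Gaussian.

Section 2 proves Theorem B. Section 3 checks that its constant dominates that of Theorem A. The separate results of [1] on soft potentials are not considered here.

## 2. Proof of Theorem B

We may assume $D<\infty$. Then $\xi$ and $v\times\xi$ belong to $L^2(g\,dv)$; this qualitative fact is checked in the Appendix. Let $\mathbb E$ denote expectation over independent variables $v,w$ with density $g$.

We have $g\le p\le g/\kappa$ and $\nabla p=g\xi$. Hence $1\le k<\infty$, and integration by parts gives $\mathbb E\,\xi=0$ and $\mathbb E[v\otimes\xi(v)]=-k\,\mathrm{Id}$. The field $\eta(v)=\xi(v)+kv$ therefore satisfies
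$$\mathbb E\,\eta=0,\qquad\mathbb E[v\otimes\eta(v)]=k(T-\mathrm{Id}),\qquad\mathbb E[v\cdot\eta(v)]=0.\tag{4}$$
Moreover,
$$F=\mathbb E|\eta|^2,\qquad q=(v-w)\times\big(\eta(v)-\eta(w)\big).$$
Define
$$Q=\mathbb E\,|w\times\eta(v)|^2=\mathbb E\big[\eta\cdot(3\,\mathrm{Id}-T)\eta\big]\ \ge\ \alpha F.\tag{5}$$

**Lemma 1.** $D\ge\kappa^2\alpha^{\gamma/2}Q$.

*Proof.* Put $J_s=\frac12\mathbb E\big[|v-w|^s|q|^2\big]$, so that $D\ge\kappa^2J_\gamma$. First,
$$J_{-2}\le\tfrac12\mathbb E|\eta(v)-\eta(w)|^2=F\le Q/\alpha.$$
Next, write
$$q=v\times\eta(v)+w\times\eta(w)-r,\qquad r=v\times\eta(w)+w\times\eta(v).$$
The term $r$ has mean zero in each variable separately, so it is orthogonal to the other two terms. By Lagrange's identity for the scalar product of two cross products, and by (4),
$$J_0\ge\tfrac12\mathbb E|r|^2=Q+\sum_{i,j}\big(\mathbb E[v_i\eta_j(v)]\big)^2-\big(\mathbb E[v\cdot\eta(v)]\big)^2\ge Q.$$
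Hölder's inequality now gives
$$Q^{1+\gamma/2}\le J_0^{1+\gamma/2}\le J_\gamma\,J_{-2}^{\gamma/2}\le J_\gamma\,(Q/\alpha)^{\gamma/2}.$$
Thus $J_\gamma\ge\alpha^{\gamma/2}Q$, the case $Q=0$ being trivial. ∎

Together with (5), this proves the first inequality in (2).

**Lemma 2.** $\kappa^2H\le\frac32\log(1+F/3)$.

*Proof.* Let $f=\varphi(g)$. Then $g\le f\le g/\kappa$ and $\nabla f=f\xi$, so $\sqrt f\in H^1$. Take $\rho,\theta,G$ as in (3). We have $1\le\rho\le1/\kappa$ and $\rho\theta\le1/\kappa$.

We first prove a version of Borsoni's comparison [2, Theorem 1]. Let
$$\Phi(x,y)=u(x)-u(y)-u'(y)(x-y)=\int_y^x\log\frac{\varphi(t)}{\varphi(y)}\,dt.$$
The integrand has the sign of $x-y$. Multiplying it by $\varphi'(t)\ge1$ gives
$$0\le\Phi(x,y)\le\varphi(x)\log\frac{\varphi(x)}{\varphi(y)}-\varphi(x)+\varphi(y).$$
Let $N=G/(1+\varepsilon G)$, so that $\varphi(N)=G$. Since $u'(N)=\log G$ is a linear combination of $1$ and $|v|^2$, we have $\int u'(N)(g-M)=0$. Therefore
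$$H=\int\Phi(g,N)-\int\Phi(M,N)\le\int f\log\frac fG.\tag{6}$$

Expanding $|\eta|^2$ and using $\int f\,v\cdot\xi=-3\rho$, we obtain
$$\frac\theta{3\rho}\int f|\xi|^2=1-(1-k\theta)^2+\frac\theta{3\rho}\int f|\eta|^2\le1+\frac{sF}3\le\Big(1+\frac F3\Big)^s,$$
where $s=(\rho\kappa)^{-2}\ge1$. The lemma follows from (3), (6) and $\rho s\le\kappa^{-2}$. ∎

**End of the proof.** Take coordinates in which $T=\operatorname{diag}(T_1,T_2,T_3)$. Since $T_3\le1\le k$ and $2T_3\le\alpha$, the Cauchy–Schwarz inequality, (4) and (5) give
$$Q\ge2\,\mathbb E\,\eta_3^2\ge\frac{2k^2(1-T_3)^2}{T_3}\ge\frac2{T_3}-4\ge\frac4\alpha-4.$$
So $y:=1+Q/3$ satisfies $y\ge1/\bar\alpha$. By (5),
$$1+F/3\le1+y(y-1)\le y^2.$$
Lemma 2 and the elementary inequality $\log y\le(y-1)/\sqrt y$, valid for $y\ge1$, yield
$$\kappa^2H\le3\log y\le Q/\sqrt y\le\bar\alpha^{1/2}Q.$$
By Lemma 1,
$$D\ge\kappa^2\bar\alpha^{\gamma/2}Q\ge\kappa^4\bar\alpha^{(\gamma-1)/2}H.\qquad∎$$

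## 3. Theorem B implies Theorem A

It remains to compare constants. The quantities $\mathbf e$ and $\mathbf B$ depend on the coordinate axes, which are arbitrary in this section. We need one crude bound on the equilibrium.

**Lemma 3.** $b\le3/\kappa$.

*Proof.* We may assume $\varepsilon>0$. Set
$$x=\varepsilon M,\qquad\ell=\log\frac x{1-x}=\log(\varepsilon a)-b|v|^2,\qquad P=-\frac{\log(1-x)}\varepsilon.$$
Since $\nabla P=-2bvM$, integration against $v$ gives $\int P=2b$. The inequality $-(1-x)\log(1-x)\le x$ then gives
$$2b\le1-\int M\log(1-x)=1+\int M\ell-\int M\log x.\tag{7}$$
If $x(0)\le\frac12$, then $x\le\frac12$ everywhere, so $2b\le1+\log2$ and we are done.

Suppose $x(0)>\frac12$. The functions $g$ and $M$ have the same mass and energy, $\varepsilon g\le1-\kappa$, and $\max(\ell,0)\le\varepsilon P$. Hence
$$\int M\ell=\int g\ell\le(1-\kappa)\,2b.$$
Also, $\log x=-\log(1+e^{-\ell})$ is concave, so $\log x(0)\le\log x(v)-v\cdot\nabla M/M$. Integrating against $M$ gives $-\int M\log x\le3+\log2$. Now (7) yields $2\kappa b\le4+\log2<6$. ∎

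**Proof of Theorem A.** Note that $H=\int\Phi(g,M)\ge0$, so the claim is trivial when $\lambda\Lambda\le0$. This covers two cases.

- If $\gamma\ge3$, then $|z|^{-\gamma}$ is not integrable near $0$. By Tonelli's theorem, $g*|\cdot|^{-\gamma}$ has infinite integral over any ball carrying positive mass. Thus $\mathscr I=\infty$ and $\lambda=0$.
- If $\kappa\le\frac12$, then $\varepsilon\|g\|_\infty\ge\frac12$, and Lemma 3 gives $\Lambda\le3/\kappa-3/\kappa^4<0$.

Now let $\gamma<3$ and $\kappa>\frac12$. Then $\Lambda\le b\le6\le24\kappa^2$.

By (1), $\mathbf e\ge3$ and $\mathbf m\ge4$. Fatou's lemma as $|v|\to\infty$ gives $\mathscr I\ge4$. Choose a unit vector $\omega=(\sigma_1,-\sigma_2,0)$ orthogonal to an eigenvector of $T$ for $T_1$. Then
$$1/\mathbf B\le\omega\cdot T\omega\le T_2\le\alpha,$$
so $1/\max(1,\mathbf B)\le\bar\alpha$. Consequently
$$2\lambda\Lambda\le\frac{48\,\kappa^4\bar\alpha}{510\cdot27\cdot4\cdot4}=\frac{\kappa^4\bar\alpha}{4590}\le\kappa^4\bar\alpha^{(\gamma-1)/2}.$$
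Theorem B gives $D\ge2\lambda\Lambda H$. ∎

## Appendix. Integrability

We show that $D<\infty$ implies $\xi,\ v\times\xi\in L^2(g\,dv)$.

Since $\kappa>0$, Fubini's theorem gives $\int|v-w|^\gamma|q(v,w)|^2g(v)\,dv<\infty$ for all $w$ in a set of positive Lebesgue measure. Choose four non-coplanar points $w_1,\dots,w_4$ in this set at which $\xi$ is finite, and disjoint balls $U_i$ centred at them.

Outside $U_i$ the weight $|v-w_i|^\gamma$ is bounded below, so
$$(v-w_i)\times\xi(v)=q(v,w_i)+(v-w_i)\times\xi(w_i)$$
is in $L^2(g\,dv)$ there. By subtraction, $(w_2-w_1)\times\xi$ and $(w_3-w_1)\times\xi$ are square integrable outside $U_1\cup U_2\cup U_3$. So is $\xi$, because $w_2-w_1$ and $w_3-w_1$ are linearly independent.

The same holds for each triple of balls, and the four complements cover $\mathbb R^3$. Hence $\xi\in L^2(g\,dv)$. Finally, $v\times\xi=(v-w_1)\times\xi+w_1\times\xi$ is square integrable outside $U_1$, and also on $U_1$, where $v$ is bounded. ∎

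In particular, $\langle v\rangle\nabla p$ and $\langle v\rangle\nabla f$ are integrable, as are $p$ and $f$. The integrations by parts in Section 2 are therefore justified by inserting a cutoff $\chi(v/R)$ and letting $R\to\infty$.
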